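\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\rm\roman*)},topsep=3pt,itemsep=0pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Prk}{\overline{\rm Pr}_k}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
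\DeclareMathOperator{\ch}{ch}

\title{Strongly tame admissible representations of simple affine vertex algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the simple admissible $\fsl_{n+1}$-modules which are strongly tame, that is, which have a basis of tableaux with the action given by the Gelfand--Tsetlin formulas. The classification holds for all admissible levels and all nilpotent orbits. For every simple admissible module with finite weight multiplicities and every standard Gelfand--Tsetlin subalgebra we decide whether such a basis exists, and we describe it when it does. As a consequence we prove the first conjecture of Futorny, Hern\'andez Morales and K\v{r}i\v{z}ka, and we show that their second conjecture fails at every non-integral admissible level when $n\geq 2$.
\end{abstract}

\tableofcontents

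\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By \cite{Zhu}, the simple positive energy modules over a simple affine vertex algebra $\mathcal{L}_\kappa(\mathfrak{g})$ correspond to the simple $\mathfrak{g}$-modules killed by a certain ideal of $U(\mathfrak{g})$. At an admissible level these $\mathfrak{g}$-modules are called admissible. Their annihilators were found in \cite{Ara}, and those with finite weight multiplicities were parameterized in \cite{KaR} on the basis of \cite{Fer,Mat}. For $\mathfrak{g}=\fsl_{n+1}$ one can ask for explicit bases consisting of Gelfand--Tsetlin tableaux. This program was started in \cite{AFR} and carried on for the minimal nilpotent orbit in \cite{FMR}. In \cite{FMK}, Futorny, Hern\'andez Morales and K\v{r}i\v{z}ka realized in this way the admissible highest weight modules, the $\fsl_2$-induced modules in the principal orbit, and some $\fsl_2$-induced modules in the subregular and maximal parabolic orbits. They proposed two conjectures on the twisted localization functor $D^\nu_f$.

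\begin{conjecture}
If $L(\lambda)$ is admissible and $\alpha$ is a simple root with $\langle\lambda,\alpha^\vee\rangle\notin\Z$, then $D^\nu_{f_\alpha}(L(\lambda))$ is strongly tame for some standard Gelfand--Tsetlin subalgebra.
\end{conjecture}

\begin{conjecture}
The same conclusion holds for $D^\nu_{f_\alpha}(M)$, where $M$ is any simple admissible weight module.
\end{conjecture}

We settle both conjectures by determining which simple admissible modules are strongly tame. Write the level as $k=-n-1+p/q$ with $p,q$ coprime. Two complex numbers are \emph{congruent} if they differ by an integer. A tableau is \emph{interlacing} if, for any two congruent entries of a row, each adjacent row has an entry lying between them (Definition \ref{def:sep}).

\begin{main}[Theorems \ref{thm:class} and \ref{thm:adm}]
A simple Gelfand--Tsetlin module is strongly tame if and only if its support contains no critical tableau. The simple admissible strongly tame modules are exactly the relation modules $V(v)$, where $v$ is an interlacing tableau whose top row is given by an admissible weight.
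\end{main}

No assumption on weight multiplicities is made here. The proof shows that every simple Gelfand--Tsetlin module with noncritical support is a relation module, a strong form of what is predicted in \cite[Conjecture 1]{FRZ}.

Our second result, Theorem \ref{thm:fin}, is a necessary and sufficient condition for a simple admissible module with finite weight multiplicities to be strongly tame for a given standard Gelfand--Tsetlin subalgebra. It is a finite list of conditions modulo $\Z$ on the parameters of the module, and it has the following consequences.

\begin{main}[Theorems \ref{thm:conj1}, \ref{thm:levels} and \ref{thm:conj2}]\leavevmode
\begin{enumerate}
\item Conjecture 1 is true. All simple admissible $\fsl_2$-induced modules, in all nilpotent orbits, have explicit tableau bases.
\item Every simple admissible module of level $k$ with finite weight multiplicities is strongly tame for some standard Gelfand--Tsetlin subalgebra if and only if $q=1$, or $n=1$, or $n=2$ and $q$ is odd.
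\item Conjecture 2 is false whenever $n\geq2$ and $q\geq2$, even for simple roots $\alpha$ and modules $M$ with finite weight multiplicities.
\end{enumerate}
\end{main}

We also show that Conjecture 1 becomes false if $\alpha$ is allowed to be a non-simple root.

Let us indicate what is taken from earlier work. Relation modules and their simplicity criterion are due to \cite{FRZ}; see \cite{CPR} for their subquotients. Our separated tableaux are a form of the diamond condition of \cite{FRZ}. This condition also parallels the homogeneity condition of \cite{KlR}, through the description of Gelfand--Tsetlin modules by KLRW algebras \cite{KTWWY,SW}. That analogy suggested Theorem \ref{thm:class}, but our proof instead deforms tableaux, in the spirit of \cite{FGR,RZ}. Sufficient conditions for a highest weight module to be a relation module for a permuted chain of subalgebras, with applications to localization, were obtained in \cite{AMR}. In particular, the Borel case of the sufficiency in Theorem \ref{thm:ind} appears there. Tableau bases for a family of cuspidal modules go back to \cite{Maz}, and admissible $\fsl_3$-modules which are singular for one fixed chain occur in \cite{AFR}.

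The ground field is $\C$, and $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$. We write $a\equiv b$ if $a-b\in\Z$, and the \emph{class} of $a$ is its image in $\C/\Z$. For entries of weights and tableaux, $a\geq b$ means $a-b\in\N_0$ and $a>b$ means $a-b\in\N$.

\section{Admissible weight modules}

Put $N=n+1$ and $U=U(\gl_N)$. We regard $\fsl_N$-modules as $\gl_N$-modules on which the identity matrix acts by a scalar. The choice of the scalar plays no role. Weights are vectors $\lambda\in\C^N$, and $L(\lambda)$ is the simple quotient of the Verma module $M(\lambda)$. We set
\[
J_\lambda=\Ann L(\lambda),\qquad \ell(\lambda)=(\lambda_1,\lambda_2-1,\dots,\lambda_N-N+1).
\]
The dot action of the Weyl group permutes the entries of $\ell(\lambda)$. The weight $\lambda$ is \emph{regular dominant} if congruent entries of $\ell(\lambda)$ strictly decrease from left to right. For $S\subset\{1,\dots,N\}$ let $\gl(S)$ be the span of the $E_{i,j}$ with $i,j\in S$, and let $\lambda|_S=(\lambda_i)_{i\in S}$.

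\subsection{Admissible weights and primitive ideals}

Fix an admissible number $k=-N+p/q$, where $p,q\in\N$ are coprime and $p\geq N$. Let $\Prk$ be the set of regular dominant weights which, up to a multiple of $(1,\dots,1)$, lie in the dot orbit of some $\xi-\frac pq\eta$. Here $\xi,\eta\in\Z^N$ are non-increasing, $\xi_1-\xi_N\leq p-N$ and $\eta_1-\eta_N\leq q-1$. We use the following known facts, all collected in \cite[Sections 1 and 2.1]{FMK}.

\begin{enumerate}[label={\rm(A\arabic*)}]
\item Every primitive ideal is of the form $J_\lambda$ (Duflo). A simple module with annihilator $J_\lambda$ is admissible of level $k$ if and only if $\lambda\in\Prk$ \cite{Ara,AFR}.
\item If $\lambda$ is regular dominant, then $J_\lambda$ is the only maximal ideal with its central character. Let $n_1,n_2,\dots$ be the numbers of entries of $\lambda$ in the various classes. Then $J_\lambda$ belongs to the nilpotent orbit given by the transpose of this partition, which has dimension $N^2-\sum n_i^2$.
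\end{enumerate}

\subsection{Parabolic induction}

A standard parabolic subalgebra $\fp=\fl\oplus\fu$ is given by a partition of $\{1,\dots,N\}$ into consecutive intervals $B_1,\dots,B_s$, called \emph{blocks}, with $\fl=\bigoplus_t\gl(B_t)$. The opposite nilradical is $\bar\fu$. For a simple $\fl$-module $E$, let $L_\fp(E)$ be the simple quotient of $U\otimes_{U(\fp)}E$. A simple weight module with finite multiplicities is \emph{cuspidal} if all root vectors act bijectively. This includes the one-dimensional $\gl_1$-modules.

By Fernando's theorem \cite{Fer}, after a permutation of the indices every simple weight module with finite multiplicities has the form $L_\fp(E)$, where $E=E_1\boxtimes\dots\boxtimes E_s$ and all $E_t$ are cuspidal. We shall treat all orderings of the indices at once, so the permutation is harmless. The next statement is essentially contained in \cite{KaR}.

\begin{proposition}\label{prop:data}
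Such a module $L_\fp(E)$ is admissible if and only if there is $\lambda\in\Prk$ with $\Ann E_t=J_{\lambda|_{B_t}}$ for all $t$. One can choose $\lambda$ so that in every block $\{i,i+1,\dots,j\}$ with $i<j$ we have
\begin{equation}\label{eq:hook}
\lambda_i\not\equiv\lambda_{i+1}\equiv\dots\equiv\lambda_j .
\end{equation}
\end{proposition}

\begin{proof}
Let ${\rm pr}\colon U\to U(\fl)$ be the projection along $\bar\fu U+U\fu$. We have $L_\fp(E)=E\oplus\bar\fu L_\fp(E)$, and a submodule is zero if and only if its projection to $E$ is zero. Hence $u\in U$ kills $L_\fp(E)$ if and only if ${\rm pr}(UuU)\subset\Ann E$. So $\Ann L_\fp(E)$ depends only on $\Ann E$. By Duflo's theorem there is $\lambda$ with $\Ann E_t=J_{\lambda|_{B_t}}$ for all $t$, and for any such $\lambda$ we get $\Ann L_\fp(E)=J_\lambda$. The first claim follows from (A1).

Let $\lambda\in\Prk$ and $m=|B_t|\geq2$. The module $E_t$ is infinite-dimensional with bounded multiplicities, so its Gelfand--Kirillov dimension is at most $m-1$. The Gelfand--Kirillov dimension of $U(\gl(B_t))/\Ann E_t$ is at most twice that of $E_t$ \cite[Chapter 9]{KL}. Applying (A2) to $\lambda|_{B_t}$ we obtain $0<m^2-\sum n_i^2\leq2(m-1)$. Thus there are two classes, of sizes $m-1$ and $1$. Moving the exceptional entry of $\ell(\lambda)$ to the first place of the block keeps $\lambda$ in $\Prk$, and by (A2) it does not change $J_{\lambda|_{B_t}}$.
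\end{proof}

\section{Strongly tame Gelfand--Tsetlin modules}

\subsection{Tableaux and Gelfand--Tsetlin subalgebras}\label{sec:tab}

A \emph{tableau} is an array $v=(v_{r,i})_{1\leq i\leq r\leq N}$ of complex numbers. The pairs $(r,i)$ are its \emph{positions}, and row $N$ is the top row. A tableau is \emph{critical} if some row $r<N$ has two equal entries. Let $Z$ be the group of integer tableaux with zero top row, with standard basis $\delta^{r,i}$.

The Gelfand--Tsetlin subalgebra $\Gamma\subset U$ is generated by the centers of $U(\gl_1),\dots,U(\gl_N)$. Let $x$ be a tableau of indeterminates and let $G$ be the group of permutations within rows. The Harish-Chandra isomorphisms identify $\Gamma$ with $\C[x]^G$, in such a way that the central character of a $\gl_r$-module of highest weight $\lambda$ corresponds to the row $\ell(\lambda)$. Thus $\Gamma$ is generated by the coefficients of the polynomials
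\[
A_r(\zeta)=\prod_{i=1}^r(\zeta-x_{r,i}),\qquad A_0(\zeta)=1,
\]
and its characters are the evaluations $\chi_v$. A \emph{Gelfand--Tsetlin module} is a finitely generated module which is the sum of the generalized eigenspaces of $\Gamma$. It is \emph{tame} if these are at most one-dimensional. Its \emph{support} is the set of tableaux $v$ for which $\chi_v$ occurs. The Gelfand--Tsetlin formulas for $e_r=E_{r,r+1}$ and $f_r=E_{r+1,r}$ read
\begin{equation}\label{eq:GT}
\begin{aligned}
e_rT(v)&=\sum_i e_{r,i}(v)\,T(v+\delta^{r,i}), &\quad e_{r,i}(v)&=-\frac{\prod_j(v_{r,i}-v_{r+1,j})}{\prod_{j\neq i}(v_{r,i}-v_{r,j})},\\
f_rT(v)&=\sum_i f_{r,i}(v)\,T(v-\delta^{r,i}), & f_{r,i}(v)&=\frac{\prod_j(v_{r,i}-v_{r-1,j})}{\prod_{j\neq i}(v_{r,i}-v_{r,j})},\\
E_{r,r}T(v)&=\Big(r-1+\sum_iv_{r,i}-\sum_iv_{r-1,i}\Big)T(v).
\end{aligned}
\end{equation}
We need two facts about $\Gamma$.
\begin{enumerate}[label={\rm(G\arabic*)}]
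\item The formulas \eqref{eq:GT} define an action of $U$ on the $\C(x)$-vector space $\mathbb{V}$ with basis $T(x+z)$, $z\in Z$. An element $\gamma\in\Gamma$ acts on $T(x+z)$ by $\gamma(x+z)$, and the map $u\mapsto uT(x)$ is injective \cite{DFO,FO10}.
\item $U$ is a free right $\Gamma$-module \cite{FO05}.
\end{enumerate}

\begin{definition}
A finitely generated module is \emph{strongly tame} if it has a basis $T(v)$, $v\in\cB$, with the following properties. The set $\cB$ consists of noncritical tableaux with pairwise distinct characters, $\Gamma$ acts on $T(v)$ by $\chi_v$, and \eqref{eq:GT} holds with $T(v')=0$ for $v'\notin\cB$.
\end{definition}

In \cite{FMK} this name is given to the relation modules of \cite{FRZ}. These have the above properties, and all strongly tame modules constructed below are relation modules. Hence our results hold with either definition.

For an ordering $\pi=(\pi_1,\dots,\pi_N)$ of $\{1,\dots,N\}$ put $S_r=\{\pi_1,\dots,\pi_r\}$. Renaming $E_{\pi_i,\pi_j}$ as $E_{i,j}$, we get the \emph{standard} Gelfand--Tsetlin subalgebra $\Gamma_\pi$ of the chain $\gl(S_1)\subset\dots\subset\gl(S_N)$ and the notion of a \emph{$\pi$-strongly tame} module. These are the subalgebras $\Gamma_{\rm st}(w(\Pi))$ of \cite{FMK}. There $w$ may also involve the diagram automorphism. Any such $w$ maps the standard chain to the chain of some $\pi$ and preserves regularity of central characters. So a module which is strongly tame for $w$ is a tame $\Gamma_\pi$-module with noncritical support, and this weaker property is what our counterexamples exclude.

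The following identity is a form of a Drinfeld relation for the Yangian. Put $\gamma_r=\frac12\sum_ix_{r,i}(x_{r,i}-1)\in\Gamma$ and $e_r^{(m)}=(\ad\gamma_r)^m(e_r)$. Since $\gamma_r(v+\delta^{r,i})-\gamma_r(v)=v_{r,i}$, the formula for $e_r^{(m)}$ is that for $e_r$ with $e_{r,i}(v)$ replaced by $v_{r,i}^me_{r,i}(v)$.

\begin{lemma}\label{lem:H}
For $1\leq r<N$ we have, in $U[[\zeta^{-1}]]$,
\[
H_r(\zeta):=\frac{A_{r+1}(\zeta)A_{r-1}(\zeta+1)}{A_r(\zeta)A_r(\zeta+1)}=1+\sum_{m\geq0}[e_r^{(m)},f_r]\,\zeta^{-m-1}.
\]
\end{lemma}

\begin{proof}
Apply $[e_r^{(m)},f_r]$ to $T(x)$. For $i\neq j$ the coefficient of $T(x+\delta^{r,i}-\delta^{r,j})$ is $x_{r,i}^m$ times its value for $m=0$, so it vanishes. The coefficient of $T(x)$ is
\[
\sum_i(x_{r,i}-1)^mf_{r,i}(x)e_{r,i}(x-\delta^{r,i})-\sum_ix_{r,i}^me_{r,i}(x)f_{r,i}(x+\delta^{r,i}).
\]
Its terms, with their signs, are the residues of $\zeta^mH_r(\zeta)$ at $x_{r,i}-1$ and at $x_{r,i}$. Their sum is the coefficient of $\zeta^{-m-1}$ in $H_r(\zeta)$. Now use (G1).
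\end{proof}

\subsection{Relation modules}

Let $a$ be a position in row $r+1$ and $b$ a position in row $r$. We say that $v$ satisfies the \emph{relation} $a\succ b$ if $v_a\geq v_b$, and the relation $b\succ a$ if $v_b>v_a$. In terms of the \emph{heights} $\tilde v_{r,i}=v_{r,i}+r/2$, for positions in adjacent rows $a\succ b$ always means $\tilde v_a-\tilde v_b\in\frac12+\N_0$. A position $c$, or its entry, lies \emph{between} two positions $a,b$ of one row if $a\succ c\succ b$ or $b\succ c\succ a$.

Let $\cC(v)$ be the set of all relations satisfied by $v$. For $\cC\subset\cC(v)$, let $\cB_\cC(v)$ be the set of tableaux in $v+Z$ satisfying $\cC$, and put $\cB(v)=\cB_{\cC(v)}(v)$.

\begin{definition}\label{def:sep}
A subset $\cC\subset\cC(v)$ is \emph{separating} if, for any two positions in a row $r<N$ with congruent entries, at least two positions lie between them by relations from $\cC$. The tableau $v$ is \emph{separated} if $\cC(v)$ is separating. It is \emph{interlacing} if, for any two positions in a row $r\leq N$ with congruent entries, each adjacent row has a position between them.
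\end{definition}

Interlacing tableaux are separated, and separated tableaux are noncritical. A \emph{step} goes from $v$ to $v+\delta^{r,i}$ or $v-\delta^{r,i}$, where $r<N$. Its \emph{coefficient} is $e_{r,i}(v)$ or $f_{r,i}(v)$, respectively. A \emph{path} is a sequence of steps.

\begin{lemma}\label{lem:comb}\leavevmode
\begin{enumerate}
\item A step inside $\cB(v)$ has a nonzero numerator. If $j$ relations hold at both ends of a path and each of them fails somewhere on it, then the numerators along the path contain at least $j$ vanishing linear factors.
\item Any two tableaux of $\cB(v)$ are joined by a path in $\cB(v)$.
\item In a separated tableau, between any two congruent entries of a row $r<N$ lies an entry of row $r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By \eqref{eq:GT}, the vanishing factors of a numerator correspond exactly to the relations $a\succ b$, with $a$ in the upper row, which the step reverses. A relation that fails and is then restored has been reversed in both directions.

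ii) Let $v'\neq v''$ lie in $\cB(v)$. By symmetry we may assume that $v'_a<v''_a$ for some $a$. Choose such an $a$ with maximal ${\rm Re}\,\tilde v_a$. If $b\succ a$, then $v'_b\geq v''_b$, and so $v'_b-(v'_a+1)\geq v''_b-v''_a$. Hence $v'+\delta^a$ lies in $\cB(v)$, and it is closer to $v''$.

iii) Use induction on $r$. It suffices to treat entries which are neighbours within their class. If the claim fails for them, then two entries of row $r-1$ lie between them. By induction an entry of row $r$ lies between these two, a contradiction.
\end{proof}

The next statement is a version of \cite[Theorems 4.33, 5.3 and 5.6]{FRZ}. We include a short proof in our conventions.

\begin{proposition}\label{prop:rel}
Let $\cC\subset\cC(v)$ be separating. Then \eqref{eq:GT} defines a strongly tame module $V_\cC(v)$ with basis indexed by $\cB_\cC(v)$. For separated $v$ the module $V(v)=V_{\cC(v)}(v)$ is simple.
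\end{proposition}

\begin{proof}
In $\cB_\cC(v)$ the congruent entries of a row $r<N$ keep a fixed strict order. So its tableaux are noncritical and have distinct characters.

The commutation relations with the $E_{r,r}$ are clear. Consider one of the other Chevalley--Serre relations and two tableaux $v',v''\in\cB_\cC(v)$. The corresponding matrix entry is a sum over the paths from $v'$ to $v''$ inside $\cB_\cC(v)$. By (G1), the relation holds if we sum over all paths and shift all tableaux by $\varepsilon\xi$, where $\xi$ has pairwise distinct entries and $\varepsilon\neq0$ is small. It suffices to show that the contribution of a path leaving $\cB_\cC(v)$ tends to $0$ with $\varepsilon$.

Every vanishing linear factor has order one in $\varepsilon$. In the paths which occur, at most one row is changed more than once, and it is changed twice. Only the second step in that row can have a vanishing denominator, and its pole is simple. If there is no pole, then Lemma \ref{lem:comb}(i) provides a zero. If there is a pole, then two entries of a row coincide somewhere on the path. At that point two relations of $\cC$ fail, so there are two zeros. In both cases the limit is $0$, and $V_\cC(v)$ is a module.

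Clearly $A_1(\zeta)$ acts on $T(v')$ by its value at $v'$. Suppose that $A_1,\dots,A_r$ do. Then $e_r^{(m)}$ acts by the expected formula, and the limit argument applies to $[e_r^{(m)},f_r]$. By Lemma \ref{lem:H}, $H_r(\zeta)$ acts by its value at $v'$, and hence so does $A_{r+1}(\zeta)$.

Consequently every submodule is spanned by tableaux. By Lemma \ref{lem:comb}(i),(ii), the submodule generated by $T(v')$ contains all tableaux of $\cB(v')$. This shows that $V(v)$ is simple. It also shows that $V_\cC(v)$ is finitely generated, because $\cB_\cC(v)$ is a finite union of sets $\cB(v')$.
\end{proof}

\subsection{Classification of simple strongly tame modules}

\begin{theorem}\label{thm:class}
For a simple Gelfand--Tsetlin module $M$ the following are equivalent:
\begin{enumerate}
\item $M$ is strongly tame;
\item the support of $M$ contains no critical tableau;
\item every tableau $v$ in the support of $M$ is separated, and $M\simeq V(v)$.
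\end{enumerate}
\end{theorem}

\begin{proof}
Only the implication (ii) $\Rightarrow$ (iii) needs a proof. Let $y\in M$ be an eigenvector with character $\chi_v$.

\emph{Step 1: a lattice in $\mathbb{V}$.} Let $R\subset\C(x)$ be the local ring of functions regular at $v$, and let $\{u_j\}$ be a basis of the right $\Gamma$-module $U$. By (G1) the vectors $u_jT(x)$ are linearly independent over $\Gamma$, hence over $\C(x)^G$. They are invariant under the natural semilinear action of $G$ on $\mathbb{V}$. By Galois descent they are linearly independent over $\C(x)$. So $U\otimes_\Gamma R$ is identified with the $R$-span $P$ of $UT(x)$. We obtain a homomorphism of $U$-modules
\[
\varphi\colon P\to M,\qquad \varphi(g\,uT(x))=g(v)\,uy\quad(g\in R,\ u\in U).
\]

Consider paths $\omega$ from $v$ to $v+z$ in which all tableaux except possibly the last are noncritical. Let $c_\omega\in R$ be the product of the coefficients of the corresponding path from $x$ to $x+z$. We claim that $c_\omega T(x+z)\in P$. Suppose that this holds for $\omega$ and that $v+z$ is noncritical. The summands of $e_rc_\omega T(x+z)$ are eigenvectors of $\gamma_r$, and the differences of their eigenvalues are units of $R$. By Lagrange interpolation each summand lies in $P$. The same applies to $f_r$, and the claim follows by induction.

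\emph{Step 2: a basis of $M$.} Put $y_\omega=\varphi(c_\omega T(x+z))$ and call $\omega$ \emph{live} if $y_\omega\neq0$. The algebra $\Gamma$ acts on $y_\omega$ by $\chi_{v+z}$, so a live path ends at a noncritical tableau. If $v+z$ is noncritical, then the eigencomponents of $e_ry_\omega$ and $f_ry_\omega$ are the vectors $y_{\omega'}$, where $\omega'$ extends $\omega$ by one step. Hence initial parts of live paths are live. By simplicity, the extensions $\omega'$ of any live path give vectors $y_{\omega'}$ spanning $M$.

Along a live path the congruent entries of a row $r<N$ never meet, so they keep their order. Therefore the endpoint is determined by its character. In particular, every live path extends to a live path $\omega'$ ending at $v$. Then $y_{\omega'}=c_{\omega'}(v)y\neq0$, so all coefficients along $\omega'$ are units of $R$. By Lemma \ref{lem:comb}(i), $\omega'$ stays in $\cB(v)$.

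Let $\mathcal{S}\subset\cB(v)$ be the set of endpoints of live paths. We have shown that $T(x+z)\in P$ for $v+z\in\mathcal{S}$, and that the images of these vectors form a basis of $M$. In this basis \eqref{eq:GT} holds, with the terms outside $\mathcal{S}$ omitted. Moreover, a noncritical tableau of $\cB(v)$ one step away from $\mathcal{S}$ belongs to $\mathcal{S}$, since going there and back multiplies $y_\omega$ by a nonzero number.

\emph{Step 3: $\mathcal{S}=\cB(v)$.} Let $v'\in\mathcal{S}$, and let $a,b$ be positions in a row $r<N$ with $v'_a=v'_b+1$. Computing the eigenvalues of $[e_r^{(m)},f_r]$ in our basis and using Lemma \ref{lem:H}, we find
\[
H_r(\zeta)\big|_{x=v'}=1+\sum_c\frac{\beta_c^-}{\zeta-v'_c+1}+\sum_c\frac{\beta_c^+}{\zeta-v'_c}.
\]
Here $c$ runs over row $r$, and $\beta_c^\pm=0$ unless $v'\pm\delta^c\in\mathcal{S}$. The tableaux $v'-\delta^a$ and $v'+\delta^b$ are critical, so there is no pole at $\zeta=v'_b$. The denominator of $H_r$ has a double zero there, and hence so does $A_{r+1}(\zeta)A_{r-1}(\zeta+1)$. This says precisely that at least two positions lie between $a$ and $b$. So no step inside $\cB(v)$ leads from $\mathcal{S}$ to a critical tableau. By Step 2 and Lemma \ref{lem:comb}(ii), $\mathcal{S}=\cB(v)$.

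\emph{Step 4: $v$ is separated.} Let $a,b$ lie in a row $r<N$ with $v_a>v_b$. The difference $v'_a-v'_b$ is positive on $\cB(v)$. Choose $v'\in\cB(v)$ for which it is minimal. If it equals $1$, Step 3 applies. Otherwise we use that neither $v'-\delta^a$ nor $v'+\delta^b$ lies in $\cB(v)$. This means that the adjacent rows contain positions of heights $\tilde v'_a-\frac12$ and $\tilde v'_b+\frac12$. They are distinct and lie between $a$ and $b$. Since $\cC(v')=\cC(v)$, the tableau $v$ is separated, and $M\simeq V(v)$.
\end{proof}

In particular, $V(v)\simeq V(v')$ if and only if $v'\in G\cB(v)$.

\subsection{Induction and localization}

Fix a standard parabolic subalgebra $\fp$ and an ordering $\pi$. Let $t_r$ be the number of the block containing $\pi_r$. The ordering induced by $\pi$ on $B_t$ gives a Gelfand--Tsetlin subalgebra $\Gamma_t\subset U(\gl(B_t))$. We put $\Gamma_\fl=\bigotimes_t\Gamma_t$. For tableaux $v^t$ of $\gl(B_t)$ we define a tableau $v=v^1*\dots*v^s$ as follows. Its row $r$ consists of $s$ consecutive, possibly empty, \emph{parts}. Part $t$ is row $|B_t\cap S_r|$ of $v^t$, with $|(B_1\cup\dots\cup B_{t-1})\cap S_r|$ subtracted from each entry.

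\begin{lemma}\label{lem:HC}
On vectors killed by $\fu$, the algebra $\Gamma_\pi$ acts through a surjective homomorphism $\Gamma_\pi\to\Gamma_\fl$. The character given by $(v^1,\dots,v^s)$ pulls back to the character of $v^1*\dots*v^s$.
\end{lemma}

\begin{proof}
The homomorphism is assembled from the Harish-Chandra homomorphisms for the parabolic subalgebras $\fp\cap\gl(S_r)$. Evaluating on highest weight vectors, we see that it maps $A_r(\zeta)$ to the product of the monic polynomials whose roots are the parts of row $r$. All factors except the one numbered $t_r$ occur, up to a shift of $\zeta$, in the image of $A_{r-1}(\zeta)$. By induction on $r$ and division of monic polynomials, the coefficients of all factors lie in the image.
\end{proof}

\begin{theorem}\label{thm:ind}
Let $E=E_1\boxtimes\dots\boxtimes E_s$ with arbitrary simple modules $E_t$. Then $L_\fp(E)$ is $\pi$-strongly tame if and only if each $E_t$ is a Gelfand--Tsetlin module for $\Gamma_t$ and $v^1*\dots*v^s$ is separated for all $v^t$ in the supports of the $E_t$. In that case $E_t\simeq V(v^t)$ and $L_\fp(E)\simeq V(v^1*\dots*v^s)$.
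\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{lem:HC} and Theorem \ref{thm:class}. Assume that it holds. Every non-top row of $v^t$ occurs, shifted, in a non-top row of $v=v^1*\dots*v^s$. So $E_t$ has noncritical support, and $E_t\simeq V(v^t)$.

For $t\neq t_r$, parts $t$ of rows $r$ and $r-1$ come from the same row of $v^t$. Let $a$ and $a^-$ be corresponding positions in them. Then $v_{a^-}=v_a$ if $t<t_r$, and $v_{a^-}=v_a+1$ if $t>t_r$. Hence for $v+z\in\cB(v)$ we have $z_a\geq z_{a^-}$ in the first case and $z_a\leq z_{a^-}$ in the second. Let $\Delta_{r,t}$ be the sum of $z$ over part $t$ of row $r$ minus its sum over part $t$ of row $r-1$. Then $(t_r-t)\Delta_{r,t}\geq0$ and $\sum_r\Delta_{r,t}=0$. The eigenvalue of $h=\sum_rt_rE_{\pi_r,\pi_r}$ on $T(v+z)$ exceeds its eigenvalue on $T(v)$ by
\[
\sum_{r,t}t_r\Delta_{r,t}=\sum_{r,t}(t_r-t)\Delta_{r,t}\geq0 .
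\]
So $T(v)$ lies in the lowest eigenspace $E'$ of $h$ on $V(v)$. The eigenvalues of $h$ are preserved by $\fl$, lowered by $\fu$ and raised by $\bar\fu$. As $V(v)$ is simple, $E'$ is a simple $\fl$-module and $V(v)\simeq L_\fp(E')$.

It remains to show that $E'\simeq E$. By Lemma \ref{lem:HC}, $\Gamma_\fl$ is diagonalizable on $E'$ with one-dimensional eigenspaces, and $T(v)$ has the character $(v^1,\dots,v^s)$. Let $E'_t\subset E'$ be the subspace on which $\Gamma_{t'}$ acts by the character of $v^{t'}$ for every $t'\neq t$. It is a $\gl(B_t)$-module. Given eigenvectors $y,y'\in E'_t$, write $y'=\sum_ju_ju'_jy$, where $u_j\in U(\gl(B_t))$ and the $u'_j$ involve only the other blocks. The projection onto $E'_t$ commutes with $u_j$. It maps $u'_jy$ into the eigenspace containing $y$, hence to a multiple of $y$. Thus $E'_t$ is simple.

The support of $E'_t$ contains $v^t$, and it is noncritical because that of $V(v)$ is. Theorem \ref{thm:class} gives $E'_t\simeq V(v^t)\simeq E_t$. By Schur's lemma, a simple $\fl$-module containing a copy of each $E_t$ is isomorphic to $E$.
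\end{proof}

For a root vector $f$ acting injectively on $M$, let $D_f(M)\supset M$ be the localization at the powers of $f$. The module $D^\nu_f(M)$ is its twist by the automorphism
\[
\Theta^\nu_f(u)=\sum_{j\geq0}\binom{\nu+j-1}{j}f^{-j}(\ad f)^j(u),
\]
which equals $f^\nu uf^{-\nu}$ for $\nu\in\Z$. The `if' part of the following statement is \cite[Theorem 5.4]{FMR}.

\begin{proposition}\label{prop:loc}
Let $M$ be a simple module on which $f=f_1$ is injective, and let $\nu\in\C$. Then $D^\nu_f(M)$ is strongly tame if and only if $M$ is. If $M=V(v)$, then $D^\nu_f(M)\simeq V_\cC(v+\nu\delta^{1,1})$, where $\cC$ consists of the relations of $\cC(v)$ not involving $(1,1)$.
\end{proposition}

\begin{proof}
The automorphism $\Theta^\nu_f$ fixes $A_r(\zeta)$ for $r\geq2$ and maps $E_{1,1}$ to $E_{1,1}+\nu$. So if $D^\nu_f(M)$ is strongly tame, then $M$ is a Gelfand--Tsetlin module with noncritical support, and Theorem \ref{thm:class} applies.

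Conversely, let $M=V(v)$. Since $fT(v')=T(v'-\delta^{1,1})$ and $f$ is injective, there is no relation $(1,1)\succ(2,i)$. So $(1,1)$ lies between no two positions, and $\cC$ is separating. A step reversing a relation $(2,i)\succ(1,1)$ has zero coefficient, so $M$ is a submodule of $V_\cC(v)$. On $V_\cC(v)$ the element $f$ is bijective, and every vector is mapped into $M$ by a power of $f$. Hence $V_\cC(v)=D_f(M)$. For $\nu\in\Z$, the map $T(v')\mapsto T(v'+\nu\delta^{1,1})$ is an isomorphism $D^\nu_f(M)\to V_\cC(v+\nu\delta^{1,1})$. The matrix entries of the generators on both sides are polynomials in $\nu$, so this holds for all $\nu$.
\end{proof}

\section{Realization of admissible modules in all nilpotent orbits}

\subsection{Interlacing tableaux}

Let $\lambda$ be regular dominant, and let $v_\lambda$ be the tableau with entry $\ell_i(\lambda)$ at every position $(r,i)$. If the entries at $(r,i)$ and $(r,j)$ are congruent and $i<j$, then $(r-1,i)$ lies between them, and so does $(r+1,j)$ when $r<N$. Thus $v_\lambda$ is interlacing, and Theorem \ref{thm:ind} recovers the isomorphism $L(\lambda)\simeq V(v_\lambda)$ of \cite{FMR}. For entries $\sigma>\sigma'$ of $\ell(\lambda)$ put
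\[
g_{\sigma,\sigma'}=A_{N-1}(\sigma'+1)A_{N-1}(\sigma'+2)\cdots A_{N-1}(\sigma)\in\Gamma .
\]
On a tableau with top row $\ell(\lambda)$, this element vanishes if and only if an entry of row $N-1$ lies between $\sigma$ and $\sigma'$.

\begin{lemma}\label{lem:ideal}
A primitive ideal with the central character of $L(\lambda)$ equals $J_\lambda$ if and only if it contains all elements $g_{\sigma,\sigma'}$.
\end{lemma}

\begin{proof}
These elements kill $V(v_\lambda)$, so they lie in $J_\lambda$. By (A1) and (A2), any other primitive ideal with this central character is $J_\mu$, where $l=\ell(\mu)$ is a permutation of $\ell(\lambda)$ and $\mu$ is not regular dominant. Then there are entries $\sigma>\sigma'$ which are neighbours within their class, with $l_i=\sigma'$, $l_j=\sigma$ and $i<j$. Define $y\in\C^{N-1}$ by $y_m=l_m$ for $m\neq j$, and $y_j=\sigma'$ if $j<N$. No entry of $y$ belongs to $\{\sigma'+1,\dots,\sigma\}$. So it suffices to show that the central character of $\gl_{N-1}$ given by $y$ occurs in $L(\mu)$.

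Each eigenspace of $E_{N,N}$ on $L(\mu)$ lies in the category $\mathcal{O}$ of $\gl_{N-1}$. We show that the Verma module $M(\mu'')$ of $\gl_{N-1}$ with $\ell(\mu'')=y$ has coefficient $1$ in the character of $L(\mu)$. Write $\ch L(\mu)=\sum c_{\mu'}\ch M(\mu')$, where $c_\mu=1$, $\mu'\leq\mu$, and $l'=\ell(\mu')$ is a permutation of $l$. By the PBW theorem, the coefficient of $M(\mu'')$ in the restriction of $M(\mu')$ is $1$ if $l'_m\geq y_m$ for all $m<N$, and $0$ otherwise.

Suppose that these inequalities hold, and that $l'$ agrees with $l$ before place $m<N$. Then $\mu'\leq\mu$ gives $l_m\geq l'_m\geq y_m$. For $m\neq j$ this forces $l'_m=l_m$. For $m=j$ it gives $l'_j\in\{\sigma,\sigma'\}$. Since $l'_i=\sigma'$, again $l'_j=l_j$. Hence only $\mu'=\mu$ contributes.
\end{proof}

\begin{theorem}\label{thm:adm}
Let $\lambda$ be regular dominant and let $v$ be separated with top row $\ell(\lambda)$. Then $\Ann V(v)=J_\lambda$ if and only if $v$ is interlacing. Consequently, the simple admissible strongly tame modules of level $k$ are exactly the modules $V(v)$, where $v$ is interlacing with top row $\ell(\lambda)$ for some $\lambda\in\Prk$.
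\end{theorem}

\begin{proof}
Let $(I_r)$ be the statement that between any two congruent entries of row $r$ lies an entry of row $r-1$. By Lemma \ref{lem:ideal}, $\Ann V(v)=J_\lambda$ is equivalent to $(I_N)$. Assume $(I_{r+1})$, and take two entries of row $r$ which are neighbours within their class. At most one entry of row $r+1$ lies between them. Since $v$ is separated, an entry of row $r-1$ lies between them as well. So $(I_N)$ implies all $(I_r)$, and then $v$ is interlacing by Lemma \ref{lem:comb}(iii). The converse is clear. The last assertion follows from Theorem \ref{thm:class} and (A1).
\end{proof}

The nilpotent orbit of $V(v)$ is read off from the top row by (A2).

\subsection{Modules with finite weight multiplicities}

We begin with cuspidal modules. Let $\lambda\in\C^m$ be regular dominant, with $\lambda_1\not\equiv\lambda_2\equiv\dots\equiv\lambda_m$ if $m\geq 2$, and let $\mu\in\C^m$. Denote by $\cB(\lambda,\mu)$ the set of tableaux with top row $\ell(\lambda)$ such that
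\begin{gather}
v_{r+1,i}\geq v_{r,i}>v_{r+1,i+1}\qquad(2\leq i\leq r<m),\label{eq:pattern}\\
v_{r,1}\equiv\mu_1+\dots+\mu_r-(r-1)\lambda_m\qquad(1\leq r<m).\label{eq:free}
\end{gather}
The entries $v_{r,i}$ with $i\geq2$ form a classical Gelfand--Tsetlin pattern, so they take finitely many values.

\begin{lemma}\label{lem:cusp}
Let $E$ be a cuspidal $\gl_m$-module with annihilator $J_\lambda$, and let $\mu$ be a weight of $E$. Then the support of $E$ is contained in $G\cB(\lambda,\mu)$, with equality if $E$ is strongly tame.
\end{lemma}

\begin{proof}
Let $X$ be the set of tableaux with top row $\ell(\lambda)$ satisfying \eqref{eq:pattern}. It is a finite union of affine subspaces, so $GX$ is the zero set of an ideal of $\Gamma$. Since $\cB(v_\lambda)\subset X$, this ideal kills $L(\lambda)$, and hence it kills $E$. Condition \eqref{eq:free} follows because $E_{1,1}+\dots+E_{r,r}=\sum_ix_{r,i}+\binom r2$ in $\Gamma$.

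Now let $E\simeq V(v)$ with $v\in\cB(\lambda,\mu)$. We show by descending induction on $r<m$ that $v_{r,1}$ is congruent to no entry of row $r+1$. We know that $v_{r+1,1}\not\equiv\lambda_m$, by the assumption on $\lambda$ or by induction. Count the relations $(r,i)\succ(r+1,j)$. Their total number is constant on the support $G\cB(v)$, and the number of those with $i\geq2$ is constant on $\cB(\lambda,\mu)$. For each $d\in\Z$, the support contains a tableau of $\cB(\lambda,\mu)$ of weight $\mu+d\alpha_r$, where $\alpha_r$ is the $r$-th simple root. As $d\to\pm\infty$, its entry at $(r,1)$ tends to $\pm\infty$ and all other entries stay bounded. If $v_{r,1}$ were congruent to an entry of row $r+1$, the number of relations with $i=1$ would differ for $d\gg0$ and $d\ll0$. This proves the claim.

It follows that no relation involves a position $(r,1)$, and therefore $\cB(v)=\cB(\lambda,\mu)$.
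\end{proof}

Let $M=L_\fp(E)$ be a simple admissible module with finite weight multiplicities. Choose $\lambda$ as in Proposition \ref{prop:data}, satisfying \eqref{eq:hook}, and let $\mu$ be a weight of $E$. Let $c_t\in\C/\Z$ be the class of the last entry of $\lambda|_{B_t}$. For a set $S$ meeting $B_t$ put
\[
d_t(S)=c_t+\sum_{i\in S\cap B_t}(\mu_i-c_t)\in\C/\Z .
\]
Let $C_t(S)$ be the multiset consisting of $d_t(S)$ and $|S\cap B_t|-1$ copies of $c_t$. If $S\cap B_t=\emptyset$, then $C_t(S)$ is empty. Given $\pi$, put $\cB_t=\cB(\lambda|_{B_t},\mu^t)$, where $\mu^t$ lists the $\mu_i$ with $i\in B_t$ in the order induced by $\pi$. Two-sided ideals are invariant under permutations of the indices, so Lemma \ref{lem:cusp} applies to $E_t$, $\Gamma_t$ and $\cB_t$.

We can now prove the main criterion.

\begin{theorem}\label{thm:fin}
The module $M$ is $\pi$-strongly tame if and only if the following two conditions hold for $r=1,\dots,N$.
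\begin{enumerate}[label={\rm(\alph*)}]
\item If $\emptyset\neq S_r\cap B_t\neq B_t$, then $d_t(S_r)$ occurs exactly once in $C_1(S_r)\sqcup\dots\sqcup C_s(S_r)$.
\item A class which occurs in both $C_{t'}(S_r)$ and $C_{t''}(S_r)$, where $t'<t_r<t''$, occurs also in $C_{t_r}(S_r)$.
\end{enumerate}
In that case $M\simeq V(v^1*\dots*v^s)$ for any $v^t\in\cB_t$.
\end{theorem}

\begin{proof}
Let $v=v^1*\dots*v^s$ with $v^t\in\cB_t$. The classes of part $t$ of row $r$ form $C_t(S_r)$, and the first entry of this part has class $d_t(S_r)$.

Suppose that $M$ is $\pi$-strongly tame. By Theorem \ref{thm:ind} and Lemma \ref{lem:cusp}, all these tableaux $v$ are separated. If $\emptyset\neq S_r\cap B_t\neq B_t$, then $r<N$, and the first entry of part $t$ can be changed by any integer while the rest of row $r$ stays fixed. Since no critical tableau can arise, (a) holds.

From now on assume (a). Together with \eqref{eq:hook}, it shows that the first entry of a part is never congruent to another entry of the same part. By Theorem \ref{thm:ind} and Lemma \ref{lem:cusp}, it suffices to prove that any $v$ as above is separated if and only if (b) holds.

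Call a row \emph{ordered} if its congruent entries strictly decrease from left to right. The top row is $\ell(\lambda)$, so it is ordered. Let $r\geq2$ and assume that row $r$ is ordered. We claim the following.
\begin{itemize}[topsep=3pt,itemsep=0pt]
\item If (b) holds for $r$, then row $r-1$ is ordered, and between two congruent entries of either of the rows $r$, $r-1$ lies an entry of the other.
\item If (b) fails for $r$, then $v$ is not separated.
\end{itemize}
By descending induction on $r$, this proves the theorem. Put $t=t_r$ and fix a class $c$.

Suppose first that part $t$ of row $r-1$ is nonempty and begins with an entry of class $c$. By (a) this is the only entry of class $c$ in row $r-1$. Hence $c$ does not occur in the other parts of row $r$. It occurs at most once in part $t$ of row $r$, since otherwise \eqref{eq:pattern} would give a second entry of class $c$ in row $r-1$. So there is nothing to check for $c$.

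Otherwise, let
\[
a_1>\dots>a_i>y_1>\dots>y_m>b_1>\dots>b_j
\]
be the entries of class $c$ in row $r$. Here the $a$'s lie before part $t$, the $y$'s in it and the $b$'s after it, and $i,m,j\geq0$. By the definition of $v$ and by \eqref{eq:pattern}, the entries of class $c$ in row $r-1$ are
\[
a_1,\dots,a_i,\quad y'_1,\dots,y'_{m-1},\quad b_1+1,\dots,b_j+1,
\]
where $y_l\geq y'_l>y_{l+1}$ and the middle group is empty for $m\leq1$. Condition (b) for $r$ and $c$ says that $m\geq1$, or $i=0$, or $j=0$. In each of these cases the second list strictly decreases, and the two lists alternate when arranged by height. This gives the first claim.

If $m=0$ and $i,j\geq1$, then no entry of row $r$ lies between the congruent entries $a_i$ and $b_1+1$ of row $r-1$. By Lemma \ref{lem:comb}(iii), $v$ is not separated. This gives the second claim.
\end{proof}

For $\pi=(1,\dots,N)$ condition (b) is vacuous, and (a) excludes finitely many classes for some proper partial sums of the $\mu_i$ within each block. Thus for every $\fp$ and $\lambda$, the modules with generic $\mu$ are strongly tame.

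If all blocks are singletons, then (a) is vacuous. Let $v^\pi_\lambda$ be the tableau whose row $r$ is $\ell(\lambda|_{S_r})$, with $S_r$ listed in increasing order.

\begin{corollary}\label{cor:hw}
For $\lambda\in\Prk$, the module $L(\lambda)$ is $\pi$-strongly tame if and only if
\begin{equation}\label{eq:avoid}
\text{there are no $a<b<c$ with $\lambda_a\equiv\lambda_c\not\equiv\lambda_b$ such that $b$ comes after both $a$ and $c$ in $\pi$.}
\end{equation}
In that case $L(\lambda)\simeq V(v^\pi_\lambda)$.
\end{corollary}

\subsection{Twisted localizations and $\fsl_2$-induced modules}

Recall the cuspidal $\gl_2$-modules with annihilator $J_{(\lambda_1,\lambda_2)}$, where $\lambda_1\not\equiv\lambda_2$. They are the modules $V(v)$ with top row $(\lambda_1,\lambda_2-1)$ and with bottom entry $\mu_1$ congruent to neither $\lambda_1$ nor $\lambda_2$.

\begin{theorem}\label{thm:conj1}
Let $\lambda\in\Prk$, $\nu\in\C$ and $f=E_{j,i}$, where $i<j$ and $\lambda_i\not\equiv\lambda_j$.
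\begin{enumerate}
\item Let $\pi_1=i$ and $\pi_2=j$. Then $D^\nu_f(L(\lambda))$ is $\pi$-strongly tame if and only if \eqref{eq:avoid} holds. In that case it is isomorphic to $V_\cC(v^\pi_\lambda+\nu\delta^{1,1})$, where $\cC$ consists of the relations of $v^\pi_\lambda$ not involving $(1,1)$.
\item If $j=i+1$, then \eqref{eq:avoid} holds for
\[
\pi=(i,\,i+1,\,i-1,\,i-2,\dots,1,\,i+2,\dots,N).
\]
Hence Conjecture 1 is true.
\item The simple admissible modules $L_\fp(E)$ with $E$ cuspidal, where $\{i,i+1\}$ is the only block which is not a singleton, are exactly the modules from {\rm(ii)} with $\nu\notin\Z$ and $\nu+\lambda_i-\lambda_{i+1}\notin\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
A root vector acts on a simple module either injectively or locally nilpotently. As $\lambda_i\not\equiv\lambda_j$, no power of $f$ kills the highest weight vector. So (i) follows from Proposition \ref{prop:loc} and Corollary \ref{cor:hw}. In (ii) every $\pi_r$ is the smallest or the largest element of $S_r$, which implies \eqref{eq:avoid}.

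By Proposition \ref{prop:data}, the modules $L_\fp(E)$ in (iii) are given by a weight $\lambda\in\Prk$ with $\lambda_i\not\equiv\lambda_{i+1}$ and a number $\mu_i=\lambda_i+\nu$ congruent to neither $\lambda_i$ nor $\lambda_{i+1}$. For the ordering in (ii), condition (a) concerns only $r=1$ and condition (b) is vacuous. So $L_\fp(E)\simeq V(v^\pi_\lambda+\nu\delta^{1,1})$. The set of all relations of this tableau is $\cC$, and (iii) follows from (i).
\end{proof}

Part (i) also covers many non-simple roots. If the entries of $\lambda$ in each class occupy consecutive places, then \eqref{eq:avoid} holds for every $\pi$, so every non-integral positive root is allowed. This applies to the sets of representatives $\Lambda_k(\fp)$ of \cite{FMK} for all nilpotent orbits.

\section{Examples and counterexamples}

Throughout this section $\tau=-p/q$. Its class has order $q$ in $\C/\Z$.

\subsection{Modules without a tableau realization}

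\begin{theorem}\label{thm:levels}
Every simple admissible module of level $k$ with finite weight multiplicities is $\pi$-strongly tame for some $\pi$ if and only if $q=1$, or $N=2$, or $N=3$ and $q$ is odd.
\end{theorem}

\begin{proof}
If $q=1$, then all blocks are singletons by \eqref{eq:hook}. So in the listed cases Corollary \ref{cor:hw} and Theorem \ref{thm:conj1} leave only the cuspidal $\gl_3$-modules. For these put $a_i=\mu_i-c_1\in\C/\Z$. The criterion of Theorem \ref{thm:fin} reads $a_{\pi_1}+a_{\pi_2}\neq0$. If it fails for all $\pi$, then $a_1=a_2=a_3$ and $2a_1=0$. The nonzero class of $\lambda_1-\lambda_3\in\frac1q\Z$ equals $a_1+a_2+a_3$, so it has order $2$. Hence $q$ is even.

The remaining cases are covered by two constructions. In both, the blocks which are not mentioned are singletons.

Suppose that $q$ has a divisor $m$ with $2\leq m<N$. This covers even $q$ with $N\geq3$, and $q=3$ with $N\geq4$. Take $\lambda=(-p/m,0,\dots,0)\in\Prk$ and $B_1=\{1,\dots,m+1\}$. Let $E_{i,j}$ act by $z_i\partial_j$ on monomials $z^a$ in $m+1$ variables of degree $-p/m$. The monomials with all $a_i\equiv-p/m$ span a cuspidal module $E_1$. Those with $a_2,\dots,a_{m+1}\in\N_0$ span $L(\lambda|_{B_1})$. Both sets of exponents are Zariski dense in the same hyperplane, so the two annihilators agree. Hence $L_\fp(E)$ is admissible. For any $\pi$ there is $r$ with $|S_r\cap B_1|=m$. Then $d_1(S_r)=0=c_1$, and (a) fails.

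Suppose that $q\geq4$ and $N\geq4$. In $\ell(3\tau,2\tau,\tau,0,\dots,0)$, move the fourth entry to the second place. This gives $\lambda\in\Prk$ with
\[
(\lambda_1,\lambda_2\,|\,\lambda_3,\lambda_4)\equiv(3\tau,0\,|\,2\tau,\tau).
\]
Take $B_1=\{1,2\}$ and $B_2=\{3,4\}$. As the four classes are distinct, there are cuspidal modules $E_1,E_2$ with the required annihilators and with
\[
(\mu_1,\mu_2\,|\,\mu_3,\mu_4)\equiv(2\tau,\tau\,|\,3\tau,0).
\]
For any $\pi$ there is $r$ such that $S_r$ contains one of these blocks and exactly one index $i$ of the other. The class of $\mu_i$ occurs in the multiset of the complete block, and (a) fails.
\end{proof}

\begin{theorem}\label{thm:conj2}
Let $N\geq3$ and $q\geq2$. There are a simple admissible module $M$ with finite weight multiplicities and a simple root $\alpha$, with $f_\alpha$ injective on $M$, such that $D_{f_\alpha}(M)$ is not strongly tame for any standard Gelfand--Tsetlin subalgebra. If $N=3$ and $q\geq3$, then $M$ and $\alpha$ can be chosen so that $D^\nu_{f_\alpha}(M)$ is not even a tame $\Gamma_\pi$-module for any $\nu\in\C$ and any $\pi$.
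\end{theorem}

\begin{proof}
On the modules constructed in the preceding proof, $e_1$ and $f_1$ are injective, because they are injective on $E$. The weight multiplicities are finite, so $f_1$ is bijective and $D_{f_1}(M)=M$. By Theorem \ref{thm:class}, the support of $M$ contains a critical tableau for every $\pi$. It remains to treat $N=3$ and $q\geq3$.

Take $\lambda=(2\tau,\tau,0)$, the blocks $\{1,2\}$ and $\{3\}$, and the cuspidal module $E$ having the weight $\mu=(3\tau,0,0)$. Put
\[
M=U\otimes_{U(\fp)}E=\C[E_{3,1},E_{3,2}]\otimes E,\qquad f=E_{3,2}.
\]
Let $j\in\N_0$ be the lowest eigenvalue of $E_{3,3}$ on a nonzero submodule. The corresponding eigenspace is killed by $\fu$. By Lemma \ref{lem:HC}, $j-2$ is an entry of $\ell(\lambda)$, so $j=0$. Thus $M=L_\fp(E)$ is simple, and it is admissible by Proposition \ref{prop:data}.

Let $S_2=\{2,3\}$. The eigenspaces of $E_{1,1}$ on $M$ have finite multiplicities and weights bounded from above as $\gl(S_2)$-modules. The character of $M$ is the sum of the characters of the Verma modules of $\gl(S_2)$ with highest weights $(i,j)\in\Z\times\N_0$. Those with highest weights $(0,0)$ and $(-1,1)$ have the same central character and a common weight. So some character of $\Gamma_\pi$ has multiplicity at least two in $M$. The automorphism $\Theta^\nu_f$ fixes the centers of $U(\gl(S_2))$ and $U$ and shifts all weights by the same amount. Hence $D^\nu_f(M)$ is not tame.

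Let $S_2=\{1,i\}$ with $i\in\{2,3\}$. Then $\Omega=E_{i,1}E_{1,i}$ lies in $\Gamma_\pi$. Put $X=E_{3,1}E_{1,2}$. We have $[f,\Omega]=\pm X$ and $[f,X]=0$, and therefore
\[
\Theta^\nu_f(\Omega)f^{-j}y=f^{-j}\Omega y\pm(j+\nu)f^{-j-1}Xy\qquad(y\in M).
\]
On $M/fM=\C[E_{3,1}]\otimes E$ the element $X$ acts as $E_{3,1}\otimes E_{1,2}$, which is injective. Take $y\notin fM$ and $j>|\nu|$. Then the $m$-th power of $\Theta^\nu_f(\Omega)$ maps $f^{-j}y$ into $f^{-j-m}M\setminus f^{-j-m+1}M$. So $\Gamma_\pi$ does not act locally finitely on $D^\nu_f(M)$.
\end{proof}

\subsection{The rectangular orbit of $\fsl_4$}

Let $N=4$ and $\lambda\in\Prk$, with $\ell(\lambda)=(l_1,l_2,l_3,l_4)$, $l_1>l_3$, $l_2>l_4$ and $l_1\not\equiv l_2$. Such weights belong to the orbit $[2^2]$, but they are not among the representatives treated in \cite[Section 5]{FMK}. For $f=E_{4,3}$, Theorem \ref{thm:conj1} gives $\pi=(3,4,2,1)$. The module $D^\nu_f(L(\lambda))$ has a basis consisting of the tableaux
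\[
\begin{array}{ccccccc}
l_1&&l_2&&l_3&&l_4\\
&y_2&&y_3&&y_4&\\
&&z_3&&z_4&&\\
&&&w&&&
\end{array}
\qquad\text{with}\qquad
\begin{gathered}
l_1\geq y_3>l_3,\qquad y_2>l_2\geq y_4>l_4,\\
z_3>y_3,\qquad y_2\geq z_4>y_4,\\
w\equiv l_3+\nu .
\end{gathered}
\]
The same family shows that Conjecture 1 does not extend to all non-integral roots.

\begin{proposition}
Let $q\geq2$, $\lambda=(\tau,-1,\tau+1,0)\in\Prk$ and $f=E_{4,1}$. Then $\lambda_1\not\equiv\lambda_4$, but $D_f(L(\lambda))$ is not strongly tame for any standard Gelfand--Tsetlin subalgebra.
\end{proposition}

\begin{proof}
Suppose that $D_f(L(\lambda))$ is a Gelfand--Tsetlin module for $\Gamma_\pi$ with noncritical support. Then its submodule $L(\lambda)$ is $\pi$-strongly tame, and Corollary \ref{cor:hw} gives $\pi_4\in\{1,4\}$. We have $\ell(\lambda)=(\tau,-2,\tau-1,-3)$. By Lemma \ref{lem:ideal}, the elements $A_3(\tau)$ and $A_3(-2)$ of $\Gamma_\pi$ lie in $J_\lambda$, and this ideal kills $D_f(L(\lambda))$ \cite[Corollary 3.5]{FMR}. So row $3$ of every tableau in the support consists of $\tau$, $-2$ and some $y$, and the corresponding eigenvalue of $E_{\pi_4,\pi_4}$ is $\tau-1-y$. The module has the weight $\lambda+(1,0,0,-1)$. At this weight $y=-2$ if $\pi_4=1$, and $y=\tau$ if $\pi_4=4$. In both cases the tableau is critical, a contradiction.
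\end{proof}

\end{document}
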